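\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pol}{{\EuScript K}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Sweeping the complement of a convex polyhedron]{Sweeping the complement of a convex polyhedron\\ with a moving hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Fernando and Ueno: if $n\geq2$ and $\pol\subsetneq\R^n$ is an $n$-dimensional convex polyhedron other than a layer, then $\R^n\setminus\pol$ and $\R^n\setminus\Int(\pol)$ are polynomial images of $\R^n$. We write down a one-parameter family of hyperplanes that sweeps out the complement, and we parametrize this family by means of the Euclidean algorithm. The argument needs no induction on the polyhedron and treats bounded and unbounded polyhedra alike. For a polyhedron with $m$ facets it yields maps of degree at most $8m-4$.
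\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

A subset of $\R^n$ is a \emph{polynomial image} of $\R^n$ if it equals $f(\R^n)$ for some map $f:\R^n\to\R^n$ whose components are polynomials. The problem of recognizing these sets was raised by Gamboa. Its history, and its links with optimization and with certificates of positivity, are described in \cite[\S1]{fgu}.

Complements of convex polyhedra are a basic test case, and they were settled in several stages. Ueno dealt with polygons in \cite{u}. Fernando and Ueno treated compact polyhedra and those of positive codimension in \cite{fu1}, polyhedra of $\R^3$ in \cite{fu2}, and finally unbounded polyhedra of arbitrary dimension in \cite{fu3}. The aim of this note is to replace these constructions by a single elementary one.

\subsection{Main results}
We write $\Int(\pol)$ for the interior of $\pol$ in $\R^n$. The closed region between two distinct parallel hyperplanes is called a \emph{layer}. Polynomial images are connected and non-empty, so layers and $\R^n$ itself must be excluded. The following are the two main theorems of \cite{fu3}, where they are stated for unbounded $\pol$.

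\begin{thm}\label{main1}
For $n\geq1$, if an $n$-dimensional convex polyhedron $\pol\subsetneq\R^n$ is not a layer, then some polynomial map $\R^n\to\R^n$ has image $\R^n\setminus\Int(\pol)$.
\end{thm}

\begin{thm}\label{main2}
For $n\geq2$, if an $n$-dimensional convex polyhedron $\pol\subsetneq\R^n$ is not a layer, then some polynomial map $\R^n\to\R^n$ has image $\R^n\setminus\pol$.
\end{thm}

The only earlier proof of the general case that we know of is the one in \cite{fu3}. There Theorem \ref{main1} is obtained by a double induction, whose step requires a study of the level curves of a planar map and Janiszewski's theorem. Theorem \ref{main2} is then deduced facet by facet, using rational separating functions and further maps that restore the faces missed at each step.

Our proof rests on one equation. If $\pol=\{h_1\geq0,\ldots,h_m\geq0\}$, consider
$$
1+\sum_{i=1}^m\frac{h_i(x)+(t-i)^2}{(t-i)^4}=0.
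$$
It has a real solution $t$ exactly when $x\notin\pol$. On the other hand it is affine in $x$. After rescaling one of the $h_i$ and clearing denominators, it describes a moving hyperplane, which coincides with $\{h_i=0\}$ at time $t=i$. Parametrizing the moving hyperplane gives Theorem \ref{main1}. Contracting it to a point outside $\pol$ at the times $1,\ldots,m$ gives Theorem \ref{main2}.

Several ingredients have precedents. Sets are swept out by simplices that move along polynomial paths in \cite{fu4} and \cite{cf}, in order to represent them as images of a closed ball. Trading inequalities for one equation with an extra variable goes back to Motzkin and Pecker, and Pecker's polynomials are applied in \cite{fgu} to the polyhedra themselves. Locating a root between two poles is the classical argument for secular equations. Our contraction is a version, for several parallel hyperplanes, of the map $(t,y)\mapsto(t,ty)$ used in the proof of \cite[Thm.~3.1]{fu1}. The map for the open half-space is due to Fernando and Gamboa \cite[Ex.~1.4(iv)]{fg}. No result from these works is assumed below.

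\subsection{Full picture}
The construction allows any mixture of strict and non-strict inequalities, and it does not depend on the dimension of the polyhedron.

\begin{cor}\label{full}
Let $n\geq2$ and let $\Cc\subset\R^n$ be a finite intersection of half-spaces, each of them open or closed. Then $\R^n\setminus\Cc$ is a polynomial image of $\R^n$ if and only if it is non-empty and connected.
\end{cor}

In \cite[\S1]{fgu} it is pointed out that the known representations of sets with piecewise linear boundary have very high degree, and estimates are asked for. If $\pol$ has $m$ facets, our maps have degree at most $8m-4$ in every dimension (Remark \ref{degree}).

\subsection{Structure of the article}
Section \ref{s2} fixes the notation, disposes of half-spaces and recalls the matrix form of the Euclidean algorithm. Section \ref{s3} introduces the moving hyperplane and contains the proof of Theorem \ref{main1}. Theorem \ref{main2} and Corollary \ref{full} are deduced in Section \ref{s4}.

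\section{Preliminaries on convex polyhedra and polynomial rows}\label{s2}

\subsection{Generalities on convex polyhedra}\label{gen}
Points of $\R^n$ are regarded as columns. We write a convex polyhedron $\pol\subsetneq\R^n$ as
$$
\pol=\{h_1\geq0,\ldots,h_m\geq0\},\qquad h_i(x):=a_ix+b_i,
$$
where each $a_i$ is a non-zero row and $b_i\in\R$. Put $H_i:=\{h_i=0\}$. Since $\Int(\pol)=\{h_1>0,\ldots,h_m>0\}$, we have
\begin{equation}\label{closed}
\R^n\setminus\Int(\pol)=(\R^n\setminus\pol)\cup H_1\cup\cdots\cup H_m.
\end{equation}
If $\pol$ is $n$-dimensional and all the $a_i$ are proportional, then $\pol$ is a layer or a half-space. Thus, once half-spaces are dealt with, we may reorder the $h_i$ and assume in Theorems \ref{main1} and \ref{main2} that
\begin{equation}\label{indep}
\text{$a_1$ and $a_2$ are linearly independent.}
\end{equation}

\subsection{Half-spaces}\label{half}
Up to an affine change of coordinates, a half-space is $\pol=\{x_1\leq0\}$. The map $x\mapsto(x_1^2,x_2,\ldots,x_n)$ has image $\R^n\setminus\Int(\pol)$. For $n\geq2$ we take from \cite{fg} the map
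$$
g(x_1,x_2):=\big((x_1x_2-1)^2+x_1^2,\ x_2(x_1x_2-1)\big).
$$
Its first component is strictly positive. For $u>0$ and $\beta\neq0$,
$$
g\Big(u,\frac1u\Big)=(u^2,0)\quad\text{and}\quad g\Big(\frac{u(u+1)}{\beta},\frac{\beta}{u}\Big)=\Big(u^2+\frac{u^2(u+1)^2}{\beta^2},\ \beta\Big).
$$
In both cases the first coordinate takes all positive values as $u$ varies. Hence $g(\R^2)={]0,+\infty[}\times\R$, and $x\mapsto(g(x_1,x_2),x_3,\ldots,x_n)$ has image $\R^n\setminus\pol$.

\subsection{The Euclidean algorithm}
The next fact is classical. We include its proof in order to keep track of degrees.

\begin{lem}\label{euclid}
Let $A$ be a row of $n$ polynomials of $\R[t]$, of degree $\leq d$ and with no common complex root. Then there is an $n\times n$ matrix $M$ over $\R[t]$, with entries of degree $\leq d$ and non-zero constant determinant, such that $AM=(1,0,\ldots,0)$.
\end{lem}
\begin{proof}
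Let $A_k$ be a non-zero entry of least degree $e$. We use induction on $e$. Replace each of the other entries by its remainder modulo $A_k$. The new row is $AE$, where $E$ has determinant $1$ and entries of degree $\leq d-e$. The entries of $AE$ have degree $\leq e$ and no common complex root. If all the remainders are zero, then $A_k$ is a non-zero constant, and $AEM'=(1,0,\ldots,0)$ for a constant invertible matrix $M'$. Otherwise the least degree has dropped, and the induction hypothesis provides a matrix $M'$ for the row $AE$, with entries of degree $\leq e$. In both cases take $M:=EM'$.
\end{proof}

\section{Complements of interiors of convex polyhedra}\label{s3}

In this section $\pol$ is any convex polyhedron written as in \ref{gen} and satisfying \eqref{indep}. We first sweep out its complement and then parametrize the sweeping family.

\subsection{The moving hyperplane}
Let $U:=\R\setminus\{1,\ldots,m\}$ and define
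$$
\varphi(t,x):=1+\sum_{i=1}^m\frac{h_i(x)+(t-i)^2}{(t-i)^4}\qquad\text{for }(t,x)\in U\times\R^n.
$$
Put $p(t):=\prod_{j=1}^m(t-j)$ and $p_i(t):=\prod_{j\neq i}(t-j)$. Then $p(t)^4\varphi(t,x)=A(t)x+B(t)$, where
$$
A(t):=\sum_{i=1}^mp_i(t)^4a_i\quad\text{and}\quad B(t):=p(t)^4+\sum_{i=1}^mp_i(t)^4\big(b_i+(t-i)^2\big).
$$
For every $t\in\R$ set
$$
L_t:=\{x\in\R^n:\ A(t)x+B(t)=0\}.
$$
As $A(i)x+B(i)=p_i(i)^4h_i(x)$ and $p_i(i)\neq0$, we have
\begin{equation}\label{nodes}
L_i=H_i\qquad\text{for }i=1,\ldots,m.
\end{equation}

\begin{lem}\label{sweep}
The union of the sets $L_t$ for $t\in U$ is $\R^n\setminus\pol$.
\end{lem}
\begin{proof}
For $t\in U$, the condition $x\in L_t$ means $\varphi(t,x)=0$. If $x\in\pol$, then $\varphi(t,x)\geq1$ for all $t\in U$, so $x$ is not in the union.

Let $x\notin\pol$. When $t\to i$, all the summands of $\varphi(t,x)$ except the $i$th remain bounded. The $i$th tends to $-\infty$ if $h_i(x)<0$, and it is at least $(t-i)^{-2}$ if $h_i(x)\geq0$. Thus
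$$
\lim_{t\to i}\varphi(t,x)=\begin{cases}
-\infty&\text{if $h_i(x)<0$,}\\
+\infty&\text{if $h_i(x)\geq0$,}
\end{cases}
\qquad\text{and}\qquad\lim_{t\to+\infty}\varphi(t,x)=1.
$$
Let $j$ be the largest index with $h_j(x)<0$. By the intermediate value theorem, $\varphi(\cdot,x)$ has a zero in ${]j,j+1[}$ if $j<m$, and in ${]m,+\infty[}$ if $j=m$.
\end{proof}

\subsection{Removal of common roots}
Multiplying $h_2$ by a positive constant changes neither $\pol$ nor the $H_i$, and \eqref{nodes} and Lemma \ref{sweep} hold for every choice of this constant. We use this freedom to make Lemma \ref{euclid} applicable.

\begin{lem}\label{coprime}
After replacing $h_2$ by $\lambda h_2$ for a suitable $\lambda>0$, the entries of $A$ have no common complex root.
\end{lem}
\begin{proof}
The replacement turns $A$ into $A_\lambda:=A+(\lambda-1)p_2^4a_2$. By \eqref{indep} there is $v\in\R^n$ with $a_1v=1$ and $a_2v=0$. The polynomial $A_\lambda(t)v$ does not depend on $\lambda$, and its value at $t=1$ is $p_1(1)^4\neq0$. So its complex roots form a finite set $Z$, independent of $\lambda$, and $A_\lambda$ can vanish only at points of $Z$.

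Fix $z\in Z$. If $z=i\in\{1,\ldots,m\}$, then $A_\lambda(z)$ is a positive multiple of $a_i\neq0$ for every $\lambda>0$. Otherwise $p_2(z)^4a_2\neq0$, so $A_\lambda(z)=0$ for at most one $\lambda$. Hence all but finitely many $\lambda>0$ are suitable.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By \ref{gen} and \ref{half} we may assume \eqref{indep}. Rescale $h_2$ as in Lemma \ref{coprime} and let $M$ be the matrix given by Lemma \ref{euclid} for the row $A$. For each $t\in\R$ the matrix $M(t)$ is invertible, and the substitution $x=M(t)w$ turns the equation of $L_t$ into $w_1=-B(t)$. Therefore the polynomial map
$$
F:\R\times\R^{n-1}\to\R^n,\quad(t,y)\mapsto M(t)\begin{pmatrix}-B(t)\\ y\end{pmatrix}
$$
satisfies
\begin{equation}\label{param}
F(\{t\}\times\R^{n-1})=L_t\qquad\text{for every }t\in\R.
\end{equation}
By Lemma \ref{sweep}, \eqref{nodes} and \eqref{closed},
$$
F(\R^n)=\bigcup_{t\in\R}L_t=(\R^n\setminus\pol)\cup H_1\cup\cdots\cup H_m=\R^n\setminus\Int(\pol),
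$$
which proves the theorem.\qed

\section{Complements of convex polyhedra}\label{s4}

The hyperplane $L_t$ can meet $\pol$ only at the times $t=1,\ldots,m$. At each of these times we now contract it to one of its points lying outside $\pol$.

\subsection{Proof of Theorem \ref{main2}}\label{contract}
Again we may assume \eqref{indep}, and we keep the notation of Section \ref{s3}. For each $i$, one of the rows $a_1,a_2$ is not proportional to $a_i$. So one of the affine functions $h_1,h_2$ is non-constant on $H_i$, and hence negative at some point $q_i\in H_i$. In particular $q_i\notin\pol$. By \eqref{nodes} and \eqref{param} we can write $q_i=F(i,y_i)$ with $y_i\in\R^{n-1}$.

Lagrange interpolation gives a polynomial map $c:\R\to\R^{n-1}$ of degree $\leq m-1$ with $c(i)=y_i$ for $i=1,\ldots,m$. Define
$$
G:\R\times\R^{n-1}\to\R\times\R^{n-1},\quad(t,y)\mapsto(t,\ c(t)+p(t)y).
$$
The roots of $p$ are $1,\ldots,m$, so
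$$
G(\R^n)=(U\times\R^{n-1})\cup\{(1,y_1),\ldots,(m,y_m)\}.
$$
By \eqref{param} and Lemma \ref{sweep},
$$
(F\circ G)(\R^n)=(\R^n\setminus\pol)\cup\{q_1,\ldots,q_m\}=\R^n\setminus\pol,
$$
which proves the theorem.\qed

\begin{remark}\label{degree}
In Theorems \ref{main1} and \ref{main2} we may take for $m$ the number of facets of $\pol$. The entries of $A$, and hence those of $M$, have degree $\leq4m-4$. The polynomial $B$ has degree $4m$, and $c(t)+p(t)y$ has degree $m+1$. Since $G$ leaves $t$ unchanged, both $F$ and $F\circ G$ have degree $\leq8m-4$. The maps of \ref{half}, where $m=1$, satisfy the same bound.
\end{remark}

\subsection{Proof of Corollary \ref{full}}
Necessity is clear, so suppose that $\R^n\setminus\Cc$ is non-empty and connected. Take $h_1,\ldots,h_m$ as in \ref{gen} and $J\subset\{1,\ldots,m\}$ such that
$$
\Cc=\bigcap_{j\in J}\{h_j\geq0\}\cap\bigcap_{i\notin J}\{h_i>0\}.
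$$
If all the $a_i$ are proportional, then $\R^n\setminus\Cc$ is either $\R^n$, which is the image of the identity, or an open or closed half-space, which is covered by \ref{half}.

Otherwise we may assume \eqref{indep}. The constructions of $F$ and $G$ used only this condition, so they apply to $\pol:=\{h_1\geq0,\ldots,h_m\geq0\}$. In the definition of $G$ replace $p(t)$ by $\prod_{j\in J}(t-j)$. Now only the hyperplanes $H_j$ with $j\in J$ are contracted, and the image of $F\circ G$ is $(\R^n\setminus\pol)\cup\bigcup_{i\notin J}H_i=\R^n\setminus\Cc$.\qed

\end{document}
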